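\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\mbal{\boldsymbol{\mathit{mba}\ell}}
\def\V{{\mathcal V}}
\def\W{{\mathsf W}}
\def\U{{\mathsf U}}
\def\K{{\mathsf K}}
\def\D{{\mathsf D}}
\def\Var{\operatorname{Var}}
\def\Log{\operatorname{Log}}
\def\dis{\operatorname{dis}}
\def\cont{2^{\aleph_0}}

\title[Dimension and Blok's dichotomy]{Dimension and Blok's dichotomy for modal operators on rings of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03B45; 03B50; 06F25; 54B20; 54C30; 54F45}
\keywords{Compact Hausdorff frame, Vietoris functor, bounded archimedean $\ell$-algebra, variety, degree of incompleteness, Blok's dichotomy, covering dimension}

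\begin{document}

\begin{abstract}
We study varieties of modal bounded archimedean $\ell$-algebras or, equivalently, equationally definable classes of coalgebras for the Vietoris functor on compact Hausdorff spaces. We show that the completeness of modal logic for descriptive frames has no analogue for these varieties in any dimension. Every nontrivial proper subvariety of the variety of serial frames shares its finite-dimensional frames, and even its weakly infinite-dimensional frames, with exactly $\cont$ varieties. We also give a single identity whose variety is not generated by finite-dimensional frames. On Kripke frames, by contrast, identities define the same classes as classical modal formulas. Finally, we extend Blok's dichotomy to all varieties, serial or not: the degree of Kripke incompleteness is always $1$ or $\cont$.
\end{abstract}

\maketitle

\section{Introduction}

A basic consequence of J\'onsson-Tarski duality \cite{JT51,Esa74,Gol76} is that a normal modal logic can be recovered from its descriptive frames. In general it cannot be recovered from its Kripke frames, as Fine \cite{Fin74} and Thomason \cite{Tho74} discovered. Fine then asked for the \emph{degree of incompleteness} of a logic, that is, the number of logics with the same Kripke frames. The answer is Blok's dichotomy \cite{Blo78}: a consistent logic has degree $1$ if it is a union-splitting, and degree $\cont$ otherwise. The dichotomy was later shown to persist for several wider classes of modal algebras \cite{Lit08,HL19}.

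Descriptive frames are the coalgebras for the Vietoris functor on Stone spaces \cite{KKV04}. If zero-dimensionality is dropped, we obtain the compact Hausdorff frames of \cite{BBH15}. Bezhanishvili, Carai, and Morandi \cite{BCM22a} described these frames by modal operators on the rings $C(X)$, which led them to the category $\mbal$ of modal bounded archimedean $\ell$-algebras. In \cite{BCM22b} they derived this duality from an endofunctor dual to the Vietoris functor. In their setting, identities take the place of modal formulas and varieties take the place of logics. The language contains those of the real-valued modal logics studied in \cite{HT13,DMS18,JP26}.

The duality leaves open whether the new frames are needed for completeness. There are reasons to think that they are not. Every compact Hausdorff frame is a bounded morphic image of a descriptive frame, and an identity that holds in all finite serial frames holds in all serial frames. We therefore ask Fine's question for each class in the following chain of classes of frames, where Kripke frames are identified with their ultrafilter extensions:
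\[
\text{Kripke}\ \subset\ \text{descriptive}\ \subset\ (\dim\le1)\ \subset\ (\dim\le 2)\ \subset\cdots\subset\ \text{weakly infinite-dimensional}.
\]

We answer it completely for serial frames. The trivial variety and the variety of all serial frames are determined by their finite members. Every other variety of serial frames has the same weakly infinite-dimensional members as $\cont$ varieties (Corollary~\ref{cor: serial}). Moreover, for each $k\ge1$ there are $\cont$ varieties that agree with it in dimensions below $k$ and pairwise differ in dimension $k$ (Theorem~\ref{thm: main}). Thus no step of the passage from Stone spaces to compact Hausdorff spaces is redundant. This is not an effect of infinite axiomatizations: one identity in four variables defines a variety that is not generated by its finite-dimensional frames (Theorem~\ref{thm: finite basis}).

Two difficulties arise. First, Blok's logics differ from one another on descriptive frames, so they are of no use here. We keep his strategy of hiding a finite countermodel in a frame whose variety has few well-behaved members, but we need a different frame. Second, dimension can drop under generated subframes and bounded morphic images, and we must rule out frames of small dimension throughout a variety. For this we build the Vietoris space of $[0,1]$ into the accessibility relation. Then every nonconstant function gives rise, through $\Box$, to an essential map onto a cube, and this fact can be expressed by identities. The underlying idea is that of Mazurkiewicz's theorem that the hyperspace of a nondegenerate continuum contains a Hilbert cube (see \cite{IN99}).

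For Kripke frames we do not need seriality. We show that identities define the same classes of Kripke frames as classical modal formulas (Corollary~\ref{cor: definability}). For finitely-valued logics this is due to Thomason \cite{Tho78}, Teheux \cite{Teh16}, and Badia, Caicedo, and Noguera \cite{BCN23}. We then prove that every variety has degree of Kripke incompleteness $1$ or $\cont$, and characterize the varieties of degree $1$ (Theorem~\ref{thm: Blok}). The criterion is not quite Blok's, since a union-splitting may now be Kripke incomplete. For descriptive frames the dichotomy fails without seriality, as the degree can be $2$.

We proceed as follows. Section~\ref{sec: prelim} collects what we need about frames, identities, and dimension. In Section~\ref{sec: Z} we construct the frames $Z_k(X)$, and in Section~\ref{sec: degrees} we use them to prove the main theorem. Section~\ref{sec: finite basis} gives the finitely based example. In Section~\ref{sec: logics} we relate varieties to normal modal logics, and in Section~\ref{sec: nonserial} we treat the nonserial case.

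\section{Preliminaries} \label{sec: prelim}

In this section we recall the duality for $\mbal$, introduce varieties, and state the facts from dimension theory that we use.

\subsection{Compact Hausdorff frames}

For a compact Hausdorff space $Y$, let $\V(Y)$ be the space of closed subsets of $Y$ with the Vietoris topology, and let $\V^*(Y)=\V(Y)\setminus\{\varnothing\}$. By a \emph{frame} we mean a compact Hausdorff frame, that is, a pair $(Y,R)$ such that $y\mapsto R[y]$ is a continuous map $Y\to\V(Y)$. In a frame each set $R^j[y]$ is closed, and $R^{-1}[O]$ is open for $O$ open. A point $y$ is a \emph{dead end} if $R[y]=\varnothing$. A frame is \emph{serial} if it has no dead ends, and \emph{descriptive} if $Y$ is zero-dimensional. We write $\circ$ and $\bullet$ for the reflexive and the irreflexive one-point frame.

For $f\in C(Y)$ and $y$ not a dead end, put
\[
(\Box f)(y)=\min f(R[y]),\qquad (\Diamond f)(y)=\max f(R[y]).
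\]
At a dead end put $\Box f=1$ and $\Diamond f=0$. Then $\Box f\in C(Y)$ and $\Diamond f=1-\Box(1-f)$. At every point, $(\Box f)(y)>0$ iff $f$ is positive on all of $R[y]$, and $(\Diamond f)(y)>0$ iff $f$ is positive somewhere on $R[y]$.

\begin{theorem}[\cite{BCM22a,BCM22b}] \label{thm: duality}
Up to isomorphism, the uniformly complete objects of $\mbal$ are the algebras $(C(Y),\Box)$ for frames $(Y,R)$. Each object of $\mbal$ is isomorphic to a uniformly dense subalgebra of the algebra of its dual frame.
\end{theorem}

Let $(X,S)$ be a Kripke frame. The bounded functions on $X$, with $\Box$ defined by infima, form a uniformly complete object of $\mbal$. Its dual is a descriptive frame on $\beta X$ whose modal algebra of clopens is the powerset algebra of $(X,S)$. We identify $(X,S)$ with this descriptive frame.

\subsection{Identities and varieties}

\emph{Terms} are built from variables and real constants using $+,\cdot,\wedge,\vee$, and $\Box$. A \emph{valuation} $f$ on a frame $Y$ assigns a member of $C(Y)$ to each variable. It gives each term $t$ a value $t(f)\in C(Y)$, which depends continuously on $f$ in the uniform norm. A point $y$ \emph{validates} the identity $t=0$ if $t(f)(y)=0$ for all $f$, and a frame validates it if all of its points do. We regard $s\le t$ as the identity $(s-t)\vee0=0$. The \emph{identities of} a class of frames are those validated by all its members.

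\begin{definition}
A \emph{variety} is the class of all frames validating some set of identities. We write $\Var(\K)$ for the least variety containing a class $\K$, and $\D$ for the variety of serial frames, which is defined by $\Box0=0$. The \emph{trivial} variety consists of the empty frame.
\end{definition}

By Theorem~\ref{thm: duality} and continuity, an object of $\mbal$ satisfies the same identities as its dual frame. So varieties of frames correspond bijectively to equationally definable subclasses of $\mbal$. They are closed under closed generated subframes and continuous bounded morphic images.

We will often use the terms
\[
\Delta q=\Diamond q-\Box q,\qquad \dis q=\Diamond q\wedge\Diamond(-q)\wedge\Box|q|.
\]
A point $y$ validates $\Delta q\le0$ iff it has at most one successor. By the Tietze theorem, it validates $\dis q\le0$ iff $R[y]$ is connected or empty.

\begin{lemma} \label{lem: basic}
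Let $\K_1,\K_2$ be classes of frames and let $y$ be a point of a frame $Y$.
\begin{enumerate}[$(1)$]
\item If $y$ validates the identities of $\K_1$, then so does every point of $R[y]$.
\item If $Y\in\Var(\K_1\cup\K_2)$, then $y$ validates all identities of $\K_1$ or all identities of $\K_2$.
\item A variety containing a nonserial frame contains $\bullet$, and one containing a nonempty serial frame contains $\circ$.
\item There are at most $\cont$ varieties.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t=0$ is an identity of $\K_1$, then so is $\Diamond|t|=0$.

(2) Otherwise $y$ refutes an identity $t_1=0$ of $\K_1$ and an identity $t_2=0$ of $\K_2$, and we may assume that they have no common variable. Then $y$ refutes $|t_1|\wedge|t_2|=0$, which is an identity of $\K_1\cup\K_2$.

(3) Use constant valuations.

(4) For a variety $\W$, a term $t$, and $N\in\mathbb N$, let $\nu(t,N)$ be the supremum of $\|t(f)\|$ over all valuations bounded by $N$ on frames in $\W$. This is finite and depends continuously on the constants in $t$. Hence the countably many real numbers $\nu(t,N)$ with $t$ having rational constants determine the identities of $\W$.
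\end{proof}

The \emph{depth} of a term is the maximal nesting of $\Box$ in it. Given a term $t$, a valuation $f$ on $Y$, and $y\in Y$, a \emph{witness set} for $y$ is a finite $\Sigma(y)\subseteq R[y]$ with the following property: if $y$ is not a dead end, then $\Sigma(y)\ne\varnothing$, and for each subterm $\Box s$ of $t$ the minimum of $s(f)$ on $R[y]$ is attained in $\Sigma(y)$. Witness sets exist by compactness.

\begin{lemma} \label{lem: tree}
Suppose that $t$ has depth $d$ and that $t=0$ fails in a serial frame. Then there is a finite tree $T$, with all leaves at distance $d$ from the root, such that the root refutes $t=0$ in every frame that contains $T$ and in which the successors of each inner node of $T$ are exactly its children. In particular, $\D$ is generated by its finite members.
\end{lemma}

\begin{proof}
Let $t(f)(y_0)\ne0$ in a serial frame, and fix witness sets. Let $T$ consist of the sequences $(y_0,\dots,y_j)$ with $j\le d$ and $y_{i+1}\in\Sigma(y_i)$. In a frame containing $T$ as described, use the Tietze theorem to choose a valuation whose values at $(y_0,\dots,y_j)$ are those of $f$ at $y_j$. By induction, each subterm of $t$ of depth at most $d-j$ has the same value at $(y_0,\dots,y_j)$ as at $y_j$. For the last claim, make the leaves of $T$ reflexive.
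\end{proof}

\begin{definition}
The \emph{degree} of a variety $\W$ \emph{relative to} a class $\K$ of frames is the number of varieties $\W'$ with $\W'\cap\K=\W\cap\K$.
\end{definition}

\subsection{Dimension}

Our references are \cite{Eng95} for dimension theory and \cite{IN99} for continua and hyperspaces. We write $\dim$ for covering dimension.

\begin{definition}
Let $1\le k\le\omega$. A compact Hausdorff space $Y$ is \emph{$k$-small} if the following holds for every sequence $(A_1,B_1),(A_2,B_2),\dots$ of length $k$ of pairs of disjoint closed sets. There are a finite $l\le k$ and continuous $g_1,\dots,g_l:Y\to[-1,1]$ with no common zero such that $g_i=-1$ on $A_i$ and $g_i=1$ on $B_i$.
\end{definition}

For finite $k$, the theorem on partitions \cite[Sec.~3.2]{Eng95} says that $Y$ is $k$-small iff $\dim Y<k$. The $\omega$-small spaces are the \emph{weakly infinite-dimensional} ones \cite[Sec.~6.1]{Eng95}. They include all finite-dimensional spaces. The following consequence is standard.

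\begin{lemma} \label{lem: perturb}
If $\dim Y<k<\omega$, then the $k$-tuples with no common zero are dense in $C(Y)^k$.
\end{lemma}

\begin{proof}
Given $u_1,\dots,u_k$ and $\varepsilon>0$, choose $g_1,\dots,g_k$ for the sets $A_i=\{u_i\le-\varepsilon\}$ and $B_i=\{u_i\ge\varepsilon\}$. Replace $u_i$ by $\varepsilon g_i$ on $\{|u_i|\le\varepsilon\}$. This changes $u_i$ by at most $2\varepsilon$, and the new functions are continuous and have no common zero.
\end{proof}

We also use the Poincar\'e-Miranda theorem \cite{Kul97}: if $g_1,\dots,g_l$ are continuous on $[0,1]^l$, and $g_i$ is negative on the face $s_i=0$ and positive on the face $s_i=1$, then the $g_i$ have a common zero. A \emph{Peano continuum} is a Hausdorff continuous image of $[0,1]$. The space $\V^*([0,1])$ is one; in fact it is a Hilbert cube \cite{IN99}.

\section{The frames $Z_k(X)$} \label{sec: Z}

In this section we embed a given finite configuration into a frame of dimension $k$ whose variety has no nontrivial $k$-small members. Throughout, $1\le k\le\omega$ and $m\ge1$ are fixed, and $M=m+1$.

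Let $\star$ denote the point $[0,1]$ of $\V^*([0,1])$. Put $Q_\omega=\V^*([0,1])$, and for finite $k$ put
\[
Q_k=\{F\in Q_\omega \mid F\text{ has at most $k$ elements}\}\cup\{[0,s]\mid 0\le s\le1\}.
\]
For finite $k$, the space $Q_k$ is the union of a continuous image of $[0,1]^k$ and an arc meeting it, so it is a Peano continuum. It is also a countable union of compact sets that embed in $\mathbb R^k$, so $\dim Q_k\le k$ by the sum theorem.

\begin{definition} \label{def: Z}
An \emph{$m$-pattern} is a finite set $X$ with a relation $S\subseteq X\times(X\cup\{\star\})$ such that from each $x\in X$ there is an $S$-path to $\star$ of length at most $m$.

Given an $m$-pattern, let $Z=Z_k(X)$ be obtained from $Q_k$ by attaching, for each $x\in X$, a new arc $\gamma_x:[0,1]\to Z$ with $\gamma_x(0)=x$ and $\gamma_x(1)=\star$. Then $Z$ is a Peano continuum. Choose continuous surjections $\theta,\theta_x:[0,1]\to Z$ with $\theta_x(0)\in S[x]$, and define
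\begin{align*}
R[F]&=\theta(F)\cup\{\star\} && (F\in Q_k),\\
R[\gamma_x(s)]&=S[x]\cup\theta_x([0,s]) && (x\in X,\ 0\le s\le1).
\end{align*}
\end{definition}

\begin{lemma} \label{lem: Z}
$Z_k(X)$ is a serial frame, of dimension at most $k$ if $k$ is finite. We have $R[x]=S[x]$ for $x\in X$, $R[\star]=Z$, and $R^M[z]=Z$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Both formulas give $R[\star]=Z$, and they define continuous maps into $\V^*(Z)$ on finitely many closed sets covering $Z$. The bound on the dimension follows from the sum theorem. Points of $Q_k$ have $\star$ as a successor, and $R[\gamma_x(s)]\supseteq S[x]$ with equality for $s=0$. So every point reaches $\star$ in at most $m$ steps. Since $\star\in R[\star]=Z$, it follows that $R^M[z]=Z$.
\end{proof}

We next write down identities saying that nonconstant functions produce essential maps.

\begin{definition}
For $i\ge1$ and finite $l\ge1$ define the terms
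\begin{align*}
v_i(f)&=\Box\,|4\cdot3^if-4|-1,\\
b_l(f,g)&=\Box^M\Big(\bigvee_{i\le l}|g_i|\ \wedge\ \bigwedge_{i\le l}\big((1+v_i(f))\vee-g_i\big)\ \wedge\ \bigwedge_{i\le l}\big((1-v_i(f))\vee g_i\big)\Big).
\end{align*}
\end{definition}

Thus $b_l(f,g)(y)>0$ iff, on the set $R^M[y]$, the functions $g_1,\dots,g_l$ have no common zero, $g_i<0$ wherever $v_i(f)\le-1$, and $g_i>0$ wherever $v_i(f)\ge1$.

\begin{lemma} \label{lem: essential}
For each $m$-pattern $X$ and each finite $l\le k$, the frame $Z_k(X)$ validates
\begin{equation} \label{eq: essential}
\Diamond^M(f-1)\wedge\Diamond^M(-f-1)\wedge b_l(f,g)\wedge b_l(-f,h)\le0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the left side is positive at some point. Then $f$ takes a value above $1$ and a value below $-1$. Exchanging $(f,g)$ and $(-f,h)$ if necessary, we may assume that $f(\star)\le0$.

Let $I_i=[3^{-i},\frac32\cdot3^{-i}]$. The range of $f\circ\theta$ contains $[0,1]$. Therefore, there is a path $\alpha_i:[0,1]\to[0,1]$ such that $f\theta\alpha_i$ takes its values in $I_i$, begins at the left endpoint of $I_i$, and ends at the right endpoint. Define a continuous map $\sigma:[0,1]^l\to Q_k$ by
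\[
\sigma(s)=\{\alpha_1(s_1),\dots,\alpha_l(s_l)\}.
\]
Then $R[\sigma(s)]=\{\star,\theta\alpha_1(s_1),\dots,\theta\alpha_l(s_l)\}$. The function $r\mapsto|4\cdot3^ir-4|$ increases from $0$ to $2$ on $I_i$. It is at least $2$ on $(-\infty,0]$ and on each $I_j$ with $j\ne i$. Hence $v_i(f)(\sigma(s))$ equals $-1$ if $s_i=0$, and equals $1$ if $s_i=1$.

Since $R^M$ is the universal relation and $b_l(f,g)$ is positive, $g_i\circ\sigma$ is negative on the face $s_i=0$ and positive on the face $s_i=1$, and the functions $g_i\circ\sigma$ have no common zero. This contradicts the Poincar\'e-Miranda theorem.
\end{proof}

\begin{theorem} \label{thm: collapse}
Let $\K$ be a class of frames of the form $Z_k(X)$, where $X$ ranges over some $m$-patterns. If a point $y$ of a $k$-small frame $Y$ validates the identities of $\K$, then $R[y]=\{y\}$.
\end{theorem}

\begin{proof}
Since $\Box0=0$ is an identity of $\K$, no dead end is reachable from $y$, by Lemma~\ref{lem: basic}(1). So at $y$ the operators $\Box^M$ and $\Diamond^M$ compute the minimum and the maximum over the closed set $K=R^M[y]$. By Lemma~\ref{lem: Z}, $\Box^Mf\le f$ and $\Box^Mf\le\Box f$ are identities of $\K$. Urysohn's lemma then yields $y\in K$ and $R[y]\subseteq K$. It remains to show that $K$ is a singleton.

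If it is not, choose $f\in C(Y)$ taking the values $2$ and $-2$ on $K$. The closed sets $A_i=\{v_i(f)\le-1\}$ and $B_i=\{v_i(f)\ge1\}$ are disjoint. Since $Y$ is $k$-small, there are a finite $l\le k$ and $g_1,\dots,g_l$ with $b_l(f,g)(y)>0$. In the same way we find $l'$ and $h_1,\dots,h_{l'}$ with $b_{l'}(-f,h)(y)>0$. We may assume that $l=l'$, because the shorter list can be extended by Urysohn functions. Then $y$ refutes (\ref{eq: essential}), contrary to Lemma~\ref{lem: essential}.
\end{proof}

In particular, $Z_k(X)$ is not $k$-small, so its dimension is exactly $k$ when $k$ is finite.

\section{Degrees of incompleteness} \label{sec: degrees}

In this section we prove our main result. To obtain many varieties we need an infinite independent family of patterns. We use incidence frames of complete graphs, a familiar source of antichains in modal logic.

\begin{definition} \label{def: G}
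For $n\ge3$, let $G_n$ consist of a root $r_n$, the two-element subsets of $\{1,\dots,n\}$, called \emph{edges}, and the \emph{vertices} $1,\dots,n$. The successors of $r_n$ are the edges, and the successors of an edge are its two vertices. The successors of the vertices will be specified later. In the variables $q_1,\dots,q_n$ define
\begin{gather*}
c_i=q_i\wedge\bigwedge_{j\ne i}(-q_j),\qquad c_{ij}=\Box(c_i\vee c_j)\wedge\Diamond c_i\wedge\Diamond c_j\quad(i<j),\\
e_n=\Box\Big(\bigvee_{i<j}c_{ij}\Big)\wedge\bigwedge_{i<j}\Diamond c_{ij}.
\end{gather*}
\end{definition}

Under any valuation, the sets $C_i=\{c_i>0\}$ are open and pairwise disjoint. The open set $C_{ij}=\{c_{ij}>0\}$ consists of the points whose successor set lies in $C_i\cup C_j$ and meets both $C_i$ and $C_j$. So the $C_{ij}$ are pairwise disjoint as well. Finally, $e_n$ is positive at $z$ iff $R[z]$ is covered by the $C_{ij}$ and meets each of them.

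\begin{lemma} \label{lem: e}
\begin{enumerate}[$(1)$]
\item[]
\item If $e_n$ is positive at $z$, then $R[z]$ has at least $3$ points and $R^2[z]$ has at least $n$ points.
\item Suppose that a frame contains $G_j$, and that $r_j$ and the edges have exactly the successors listed above. Then $e_n$ is positive at $r_j$ under some valuation iff $j=n$.
\item If $e_n$ is positive at some point of $Z_k(X)$, then it is positive at some $x\in X$ with $\star\notin S[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is immediate from the description above.

(2) If $e_n$ is positive at $r_j$, then each vertex lies in some $C_i$, distinct vertices lie in distinct $C_i$, and each $C_i$ contains a vertex. So $j=n$. If $j=n$, let $q_i$ be $1$ at the vertex $i$ and $-1$ at the other vertices.

(3) Let $e_n$ be positive at $z$. Since $R[\star]=Z$ is connected, $\star$ lies in no $C_{ij}$. Therefore $\star\notin R[z]$, so $z=\gamma_x(s)$ for some $x\in X$ with $\star\notin S[x]$. The connected set $\theta_x([0,s])\subseteq R[z]$ lies in a single $C_{ij}$, and it contains the point $\theta_x(0)$ of $S[x]$. Hence $S[x]$ is covered by the $C_{ij}$ and meets each of them. Thus $e_n$ is positive at $x$.
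\end{proof}

\begin{theorem} \label{thm: main}
Let $\W$ be a variety such that $\circ\in\W$ and $\D\not\subseteq\W$, and let $1\le k\le\omega$. There are an infinite set $N$ and serial frames $Z_n$ $(n\in N)$ on Peano continua, of dimension $k$ if $k$ is finite, such that for every $I\subseteq N$ the variety
\[
\W_I=\Var(\W\cup\{Z_n\mid n\in I\})
\]
has the following properties.
\begin{enumerate}[$(1)$]
\item $\W_I$ and $\W$ have the same $k$-small frames.
\item For $n\in N$, we have $Z_n\in\W_I$ iff $n\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Some identity $t=0$ of $\W$ fails in a serial frame. Let $d$ be the depth of $t$, and let $T$ be the tree given by Lemma~\ref{lem: tree}. Put $m=d+3$ and $N=\{n\mid n>|T|+2\}$. For $n\in N$, let $X_n$ be the disjoint union of $T$ and $G_n$, where $\star$ is the only successor of each leaf of $T$ and of each vertex of $G_n$. Each $X_n$ is an $m$-pattern. Put $Z_n=Z_k(X_n)$.

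(1) Let $Y\in\W_I$ be $k$-small and let $y\in Y$. By Lemma~\ref{lem: basic}(2), $y$ validates the identities of $\W$ or those of $\{Z_n\mid n\in I\}$. In the second case $R[y]=\{y\}$ by Theorem~\ref{thm: collapse}. Terms are then evaluated at $y$ as in $\circ$, and $\circ\in\W$. So in both cases $y$ validates the identities of $\W$. Thus $Y\in\W$.

(2) Let $n\in N$. Taking the variables of $t$ and $e_n$ disjoint, consider
\begin{equation} \label{eq: separate}
|t|\wedge\Diamond^Me_n\le0.
\end{equation}
This holds in $\W$. It fails in $Z_n$ at the root of $T$, by Lemmas~\ref{lem: tree}, \ref{lem: Z}, and~\ref{lem: e}(2). So it suffices to show that $e_n\le0$ holds in $Z_j$ for $j\in N\setminus\{n\}$.

Otherwise, by Lemma~\ref{lem: e}(3), $e_n$ is positive under some valuation at a point $x\in X_j$ with $\star\notin S[x]$. If $x\in T$, then $R^2[x]\subseteq T\cup\{\star\}$ has fewer than $n$ points. If $x$ is an edge or a vertex, then $R[x]$ has at most two points. Both cases contradict Lemma~\ref{lem: e}(1). Hence $x=r_j$, which contradicts Lemma~\ref{lem: e}(2).
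\end{proof}

\begin{corollary} \label{cor: serial}
Let $\K$ be a class of weakly infinite-dimensional frames that contains all finite frames, and let $\W\subseteq\D$ be a variety. The degree of $\W$ relative to $\K$ is $1$ if $\W$ is trivial or $\W=\D$. Otherwise it is $\cont$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem: basic}(3), a variety with no one-point frame is trivial. A variety with the same finite frames as $\D$ omits $\bullet$, so it is contained in $\D$, and it contains $\D$ by Lemma~\ref{lem: tree}. In the remaining case $\circ\in\W$. Theorem~\ref{thm: main} with $k=\omega$ shows that the degree is at least $\cont$, and Lemma~\ref{lem: basic}(4) gives the reverse inequality.
\end{proof}

\begin{remark}
Take for $\W$ the variety defined by $\Box q=q$. We obtain $\cont$ varieties in each of which every weakly infinite-dimensional frame carries the identity relation.
\end{remark}

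\section{A finitely based variety} \label{sec: finite basis}

The proof of Theorem~\ref{thm: collapse} for $k=\omega$ uses infinitely many identities. In this section we show that a single identity can force infinite dimension. The topological ideas come from the study of open maps. Bula \cite{Bul83} showed that an open map of compact metric spaces with perfect fibers and finite-dimensional range admits a real function that is nonconstant on every fiber. Dranishnikov \cite{Dra90} showed that this fails for infinite-dimensional ranges, and Kato and Levin \cite{KL00} gave examples with connected fibers. We prove the two versions that we need. The first uses Kelley's decompositions of hereditarily indecomposable continua \cite{Kel42}, in the spirit of \cite{KL00}.

\begin{lemma} \label{lem: Bing}
There are a continuum $B\subseteq\mathbb R^3$ and a compact set $\mathcal P\subseteq\V^*(B)$ with the following properties.
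\begin{enumerate}[$(1)$]
\item $\mathcal P$ is a partition of $B$ into more than one nondegenerate continuum, and the quotient map $\pi:B\to\mathcal P$ is continuous.
\item Every $q\in C(B)$ is constant on some member of $\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bing's theorem \cite{Bin51}, $\mathbb R^3$ contains a two-dimensional hereditarily indecomposable continuum $B$. Hereditary indecomposability means that any two subcontinua that meet are nested. Since $\dim B=2$, there is $\delta>0$ such that $B$ has no finite open cover by sets of diameter less than $\delta$ in which each point lies in at most two sets.

We claim that each $q\in C(B)$ is constant on a continuum of diameter at least $\delta$. If not, all components of each fiber $q^{-1}(a)$ have diameter less than $\delta$. The fiber is then covered by a finite family $\mathcal O_a$ of disjoint open sets of diameter less than $\delta$. This family covers $q^{-1}(J_a)$ for some open interval $J_a$ around $a$. Refine $\{J_a\}$ to a finite open cover of $q(B)$ in which each point lies in at most two sets. For each member $J$ of the refinement, choose $a$ with $J\subseteq J_a$ and intersect $q^{-1}(J)$ with the members of $\mathcal O_a$. The resulting cover contradicts the choice of $\delta$.

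Let $\mu$ be a Whitney map on the compact space of subcontinua of $B$; that is, $\mu$ is continuous, strictly increasing under inclusion, and zero on singletons \cite{IN99}. By compactness there is $\tau>0$ such that $\mu>\tau$ on all continua of diameter at least $\delta$, including $B$. Put $\mathcal P=\mu^{-1}(\tau)$. Its members are nondegenerate proper subcontinua. Each $x\in B$ lies in a member $\pi(x)$ of $\mathcal P$, since there is an order arc of continua from $\{x\}$ to $B$. This member is unique, because two such members are nested and have the same value of $\mu$. The map $\pi$ has a closed graph, so it is continuous. Finally, if $F$ is a continuum of diameter at least $\delta$ and $x\in F$, then $F$ and $\pi(x)$ are nested, so $\pi(x)\subseteq F$. Together with the claim, this proves (2).
\end{proof}

\begin{lemma} \label{lem: Bula}
Let $Y$ be a finite-dimensional serial frame and $P\subseteq Y$ a closed set. Suppose that for each $z\in P$ the set $R[z]$ is infinite and $R^2[z]=\{z\}$. Then some $q\in C(Y)$ is nonconstant on $R[z]$ for every $z\in P$.
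\end{lemma}

\begin{proof}
Let $\dim Y<k<\omega$, and let $z_0\in P$. Choose distinct points $w_0,\dots,w_k\in R[z_0]$. For $0\le j\le k$, choose open sets $O_j'\subseteq O_j$ containing $w_j$ and continuous functions $h_j,u_j:Y\to[0,1]$ such that
\begin{itemize}
\item the supports of $h_0,\dots,h_k$ are pairwise disjoint, and $h_j=1$ on $O_j$;
\item $u_j=1$ on $O_j'$, and $u_j=0$ outside $O_j$.
\end{itemize}
Let $E$ be a closed neighborhood of $z_0$ in $P$ contained in $\bigcap_jR^{-1}[O_j']$. The set of all $q$ such that $\Delta q>0$ on $E$ is open in $C(Y)$. We show that it is dense. As finitely many such sets $E$ cover $P$, this proves the lemma.

Let $q\in C(Y)$ and $0<\varepsilon<1$. Put $c=2\|q\|+3$ and $\varphi_j=\Diamond(q+cu_j)$. By Lemma~\ref{lem: perturb}, there are $g_1,\dots,g_k\in C(Y)$ of norm less than $\varepsilon$ such that the functions $\varphi_j+g_j-\varphi_0$ $(1\le j\le k)$ have no common zero. Put $g_0=0$ and
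\[
q'=q+\sum_{j=0}^kh_j\cdot\Box g_j.
\]
Then $\|q'-q\|<\varepsilon$.

Let $z\in E$. Each $w\in R[z]$ has $R[w]=\{z\}$, so $q'=q+g_j(z)$ on $R[z]\cap O_j$. Since $R[z]$ meets $O_j'$, the choice of $c$ ensures that both $q+cu_j$ and $q'+cu_j$ attain their maxima over $R[z]$ in $O_j$. Therefore,
\[
\Diamond(q'+cu_j)(z)=\varphi_j(z)+g_j(z)\qquad(0\le j\le k).
\]
If $q'$ had a constant value $a$ on $R[z]$, then the left side would be $a+c$ for every $j$. So $z$ would be a common zero of the functions $\varphi_j+g_j-\varphi_0$, which is impossible. Thus $\Delta q'>0$ on $E$.
\end{proof}

\begin{definition}
Put
\begin{align*}
a(p_1,p_2,p_3)&=\Delta p_1\wedge\Box(\Delta p_1\vee\Delta p_2\vee\Delta p_3),\\
b(q)&=\Diamond\dis q\ \vee\ \Diamond(\Diamond\Diamond q-q)\ \vee\ \Box\Delta q.
\end{align*}
Let $\U$ be the variety defined by the identity $\Box0\vee(a\wedge b)=0$.
\end{definition}

Since $\Box0\ge0$, the variety $\U$ consists of the serial frames that validate $a\wedge b\le0$.

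\begin{theorem} \label{thm: finite basis}
The identity $a\le0$ holds in every finite-dimensional frame in $\U$, but does not hold in $\U$. Therefore, $\U$ is not generated by its finite-dimensional frames.
\end{theorem}

\begin{proof}
Let $Y\in\U$ be finite-dimensional, and suppose that $a$ is positive at $y$ under some valuation. Since $q$ does not occur in $a$, the point $y$ validates $b\le0$. Let $z\in R[y]$. The set $R[z]$ has more than one point because $a$ is positive at $y$, and it is connected because $y$ validates $\Diamond\dis q\le0$. So it is infinite. Since $y$ validates $\Diamond(\Diamond\Diamond q-q)\le0$, we have $R^2[z]=\{z\}$. Lemma~\ref{lem: Bula}, applied to $P=R[y]$, gives $q$ with $(\Box\Delta q)(y)>0$. This contradicts $b\le0$.

Now take $B$ and $\mathcal P$ as in Lemma~\ref{lem: Bing}. On the topological sum $\{r\}\sqcup\mathcal P\sqcup B$ define
\[
R[r]=\mathcal P,\qquad R[F]=F\subseteq B\quad(F\in\mathcal P),\qquad R[x]=\{\pi(x)\}\quad(x\in B).
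\]
This is a serial frame. Points of $B$ have a single successor, so $a\le0$ holds on $B$ and on $\mathcal P$. The point $r$ validates $b\le0$: each $F\in\mathcal P$ is connected, $R^2[F]=\{F\}$, and each $q$ is constant on some $F$. Hence the frame belongs to $\U$. Let $p_1,p_2,p_3$ be the coordinate functions on $B$, and let $p_1$ be nonconstant on $\mathcal P$. Since each $F\in\mathcal P$ is nondegenerate, $a$ is positive at $r$.
\end{proof}

\section{Connection to normal modal logics} \label{sec: logics}

In this section we show that on descriptive frames identities and classical modal formulas have the same strength. As usual, formulas are evaluated on a descriptive frame by clopen valuations. The two translations below adapt those of Lee and Chang \cite{LC71} and of Thomason \cite{Tho78}.

\begin{lemma} \label{lem: translation}
\begin{enumerate}[$(1)$]
\item[]
\item For each modal formula $\varphi$ there is an identity that holds in exactly the same descriptive frames as $\varphi$.
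\item For each identity there is a set of modal formulas that holds in exactly the same descriptive frames as the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define terms by $p^*=(p\vee0)\wedge1$, $\bot^*=0$, $(\neg\psi)^*=1-\psi^*$, $(\psi\wedge\chi)^*=\psi^*\wedge\chi^*$, and $(\Box\psi)^*=\Box\psi^*$. We use the identity $\varphi^*\ge\frac12$. If it holds, then $\varphi$ is valid, as we see by substituting characteristic functions of clopens. Conversely, suppose that $\varphi^*(y)\le\frac12-\delta$ under some valuation, where $\delta>0$. Interpret each $p$ by a clopen set that contains $\{p^*\ge\frac12+\delta\}$ and misses $\{p^*\le\frac12-\delta\}$. By induction, each formula $\psi$ is true wherever $\psi^*\ge\frac12+\delta$ and false wherever $\psi^*\le\frac12-\delta$. So $\varphi$ is false at $y$.

(2) Let the identity be $t=0$, and let $A=\{a_1,\dots,a_n\}\subseteq\mathbb R$. For each variable $x$ of $t$ take new propositional letters $p_{x,1},\dots,p_{x,n-1}$. Let $x$ have the value $a_j$ at a point if $j$ is least with $p_{x,j}$ true there, and the value $a_n$ if there is no such $j$. In this way the clopen valuations give rise to exactly the continuous $A$-valued valuations.

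By induction on a subterm $s$, we find a finite set $A_s$ containing all values of $s$ and formulas $[s=a]$ $(a\in A_s)$ defining its level sets. Neither depends on the frame. For variables, constants, and the binary operations, Boolean combinations suffice. For $\Box s$ put $A_{\Box s}=A_s\cup\{1\}$ and
\[
[\Box s=a]\ =\ \Diamond[s=a]\wedge\Box\bigvee_{a\le a'\in A_s}[s=a'],
\]
adding the disjunct $\Box\bot$ if $a=1$. Here $[s=a]$ stands for $\bot$ if $a\notin A_s$.

So $[t=0]$ is valid iff $t$ vanishes under all $A$-valued valuations. On a Stone space the continuous functions with finite range are uniformly dense. Hence the formulas $[t=0]$, as $A$ varies, form the required set.
\end{proof}

For a variety $\W$, let $\Log\W$ be the normal modal logic of the descriptive frames in $\W$. We call $\W$ a \emph{companion} of $\Log\W$.

\begin{theorem} \label{thm: companions}
\begin{enumerate}[$(1)$]
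\item[]
\item A descriptive frame, and in particular a Kripke frame, belongs to $\W$ iff it validates $\Log\W$.
\item Every normal modal logic has a companion.
\item If a normal modal logic $L$ is valid in $\circ$ and is not contained in $\mathbf{KD}$, then $L$ has exactly $\cont$ companions.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) follows from Lemma~\ref{lem: translation}(2). For (2), the identities given by Lemma~\ref{lem: translation}(1) for the formulas in $L$ define a variety whose descriptive frames are those of $L$, and $L$ is complete for these frames. For (3), a companion of $L$ contains $\circ$ and omits a serial descriptive frame. Apply Theorem~\ref{thm: main} with $k=1$ and Lemma~\ref{lem: basic}(4).
\end{proof}

Part (3) applies to $\mathbf{K4}$, $\mathbf{KB}$, and every consistent proper extension of $\mathbf{KD}$, such as $\mathbf T$, $\mathbf{S4}$, and $\mathbf{S5}$.

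\begin{corollary} \label{cor: definability}
For a class of Kripke frames the following are equivalent.
\begin{enumerate}[$(1)$]
\item It is definable by identities.
\item It is definable by formulas of the $[0,1]$-valued modal \L ukasiewicz logic of \cite{HT13}.
\item It is definable by classical modal formulas.
\end{enumerate}
\end{corollary}

\begin{proof}
Validity of a \L ukasiewicz formula is an identity once its variables are truncated to $[0,1]$, so (2) implies (1). Lemma~\ref{lem: translation}(2) shows that (1) implies (3). The identity $\varphi^*\ge\frac12$ expresses the validity of the \L ukasiewicz formula $\varphi^*\oplus\varphi^*$, so (3) implies (2).
\end{proof}

In particular, the Goldblatt-Thomason theorem \cite{GT75} holds verbatim for both real-valued languages.

\section{The nonserial case} \label{sec: nonserial}

In this last section we determine the degree of every variety relative to Kripke frames. Call a frame a \emph{splitting frame} if it is finite, rooted, and has no cycles (in particular, no reflexive points). We use Blok's theorem in the following form.

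\begin{theorem}[{\cite{Blo78}; see \cite[Sec.~10.5]{CZ97}}] \label{thm: classical}
For each splitting frame $F$ there is a least normal modal logic $\mathbf K/F$ not valid in $F$. If a consistent normal modal logic $L$ is not a join of logics of this form, then $\cont$ normal modal logics have the same Kripke frames as $L$.
\end{theorem}

If $L$ is such a join and every splitting frame of a logic $L'$ validates $L$, then $L\subseteq L'$. Indeed, each $F$ occurring in the join refutes $L$, so it refutes $L'$, and hence $\mathbf K/F\subseteq L'$.

\begin{definition}
A variety $\W$ is \emph{Kripke complete} if it is generated by its Kripke frames. It is a \emph{union-splitting} if it contains every variety whose splitting frames all belong to $\W$.
\end{definition}

\begin{theorem} \label{thm: Blok}
The degree of a variety $\W$ relative to Kripke frames is $1$ if $\W$ is trivial or is a Kripke complete union-splitting. Otherwise it is $\cont$.
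\end{theorem}

\begin{proof}
The trivial variety has degree $1$ by Lemma~\ref{lem: basic}(3). If $\W$ is a Kripke complete union-splitting, then a variety with the same Kripke frames both contains $\W$ and is contained in it. Suppose that $\W$ is of neither kind. By Lemma~\ref{lem: basic}(4), it suffices to find $\cont$ varieties with the same Kripke frames as $\W$.

The logic $L=\Log\W$ is consistent by Lemma~\ref{lem: basic}(3). If it is not a join of logics $\mathbf K/F$, take companions of the logics given by Theorem~\ref{thm: classical} and apply Theorem~\ref{thm: companions}. So assume that $L$ is such a join.

Let $\W_0$ be the variety generated by the Kripke frames in $\W$. There is a variety $\W_1\not\subseteq\W_0$ whose splitting frames all belong to $\W$. For if $\W\ne\W_0$, we may take $\W_1=\W$, and if $\W=\W_0$, then $\W$ is not a union-splitting. Choose an identity $t=0$ of $\W_0$, of depth $d$, and a valuation $f$ on some $Y\in\W_1$ with $t(f)(y_0)\ne0$.

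We first simplify $Y$. Call a point $y$ \emph{shallow} if $R^h[y]=\varnothing$ for some $h$, and \emph{deep} otherwise. The sets $\{y\mid R^h[y]\ne\varnothing\}$ are closed and decreasing, so by compactness each deep point has a deep successor. Choose witness sets so that $\Sigma(y)$ contains a deep point whenever $y$ is deep. Let $T$ be the set of sequences $(y_0,\dots,y_j)$ of deep points with $j\le d$ and $y_{i+1}\in\Sigma(y_i)$; it is empty if $y_0$ is shallow. Let $Y_0$ be the subframe of $Y$ generated by the shallow points of the sets $\Sigma(y_j)$ for $(y_0,\dots,y_j)\in T$, or by $y_0$ if $y_0$ is shallow. It is generated by finitely many shallow points. So it is closed, and there is $h$ with $R^h[y]=\varnothing$ for all $y\in Y_0$.

Make $Y'=T\sqcup Y_0$ into a frame with $Y_0$ as a generated subframe, as follows. For $j<d$, the successors of $(y_0,\dots,y_j)$ are its children and the shallow points of $\Sigma(y_j)$. For $j=d$, its only successor is itself. All points of $T$ are deep in $Y'$. The induction in Lemma~\ref{lem: tree} shows that the point $y'$ of $Y'$ corresponding to $y_0$ refutes $t=0$.

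For $n>|T|+2$, let $Y_n=Y'\sqcup G_n\sqcup\{r\}$, where each vertex of $G_n$ is its own only successor and $R[r]=\{y',r_n\}$. The shallow points of $Y_n$ are exactly those of $Y_0$. For a set $I$ of such $n$, put
\[
\U_I=\Var(\W_0\cup\{Y_n\mid n\in I\}).
\]

We show that $\U_I$ has the same Kripke frames as $\W$. Let $F\in\U_I$ be a splitting frame. By Lemma~\ref{lem: basic}(2), its root validates the identities of $\W_0$ or those of $\{Y_n\mid n\in I\}$. The function $\Box^j0$ is the characteristic function of $\{y\mid R^j[y]=\varnothing\}$. So if $s=0$ is an identity of $\W_1$, then $(\Box^j0)\cdot s=0$ holds in each $Y_n$ for all $j$. As the root of $F$ is shallow, in the second case it validates the identities of $\W_1$. By Lemma~\ref{lem: basic}(1), $F\in\W_0$ or $F\in\W_1$, and in either case $F\in\W$. By Theorem~\ref{thm: companions}(1) and the observation after Theorem~\ref{thm: classical}, $L\subseteq\Log\U_I$. Hence each Kripke frame in $\U_I$ belongs to $\W$. The converse holds since $\W_0\subseteq\U_I$.

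It remains to show that the $\U_I$ are distinct. With the variables of $t$ and $e_n$ disjoint, consider
\[
\Diamond|t|\wedge\Diamond(e_n\wedge\Box\Box\Diamond^h1)\le0.
\]
This holds in $\W_0$ and fails in $Y_n$ at $r$. Suppose that $e_n\wedge\Box\Box\Diamond^h1$ is positive at a point $z$ of $Y_j$. Then $R^2[z]$ misses $Y_0$. If $z\in Y'$, then $R^2[z]\subseteq T$ has fewer than $n$ points. If $z$ is $r$, an edge, or a vertex, then it has at most two successors. So Lemma~\ref{lem: e} gives $z=r_j$ and $j=n$. Thus the identity holds in $Y_j$ for $j\ne n$, and so $Y_n\in\U_I$ iff $n\in I$.
\end{proof}

\begin{remark}
Classical union-splittings are Kripke complete \cite{Blo78}, but here completeness cannot be omitted. Let $\W$ be defined by $\Box^20\wedge\dis q\le0$. Let the \emph{fork} be the frame whose root has two successors, both dead ends. If a frame is not in $\W$, then it has a point whose successors form a disconnected set of dead ends, and the subframe generated by this point maps onto the fork. Since the fork is not in $\W$, it follows that $\W$ is a union-splitting. All descriptive frames in $\W$ validate $\Box^20\wedge\Delta q\le0$. This identity fails in the frame in $\W$ whose root sees an interval of dead ends.
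\end{remark}

We close by showing that the dichotomy of Corollary~\ref{cor: serial} does not extend to all varieties. The argument rests on the fact that nondegenerate continua cannot be told apart by universal sentences (compare \cite{Har07}).

\begin{proposition}
The variety $\W_0$ defined by $\Box^20=1$ and $\Delta q\le0$ has degree $2$ relative to descriptive frames.
\end{proposition}

\begin{proof}
Let $\W_1$ be defined by $\Box^20=1$ and $\dis q\le0$. It properly contains $\W_0$ and has the same descriptive frames. Let $\W$ be any variety with these descriptive frames. Each point of a frame in $\W_0$ generates a finite subframe, so $\W_0\subseteq\W$.

Let $Y\in\W$. The values of variable-free terms have finite range, so they form a subalgebra of $C(Y)$ that is spanned by idempotents. Its dual frame is descriptive and lies in $\W$. Therefore this subalgebra, and hence $Y$, satisfies $\Box^20=1$. As the fork is not in $\W$, all successor sets in $Y$ are connected or empty. Thus $\W\subseteq\W_1$.

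Suppose that $\W\ne\W_0$. Then some frame in $\W$ has a point $y$ such that $R[y]$ is a nondegenerate continuum. Let $y'$ be a point of a frame in $\W_1$ that is not a dead end, and let $f$ be a valuation of $n$ variables. The value of a term at $y'$ depends only on $f(y')\in\mathbb R^n$ and on the continuum $f(R[y'])\subseteq\mathbb R^n$, and it does so continuously for the Hausdorff metric. This continuum is a limit of polygonal paths, each of which is a continuous image of $R[y]$. Since $y\notin R[y]$, it follows that $y'$ validates every identity that $y$ does. Thus $\W=\W_1$.
\end{proof}

Theorem~\ref{thm: main} settles the degree relative to finite-dimensional frames for all varieties that contain $\circ$ but not $\D$, serial or not. We have not determined this degree for all of the remaining nonserial varieties. We also do not know whether Theorem~\ref{thm: finite basis} holds with weakly infinite-dimensional frames in place of finite-dimensional ones.

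\end{document}
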